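\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\e{\varepsilon}
\def\f{\varphi}

\title{\Huge A note on entropy, index and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Longo and Witten proved that restricting a state of a semifinite von Neumann algebra to a subalgebra raises its entropy by at most the logarithm of the index. We derive this from an elementary fact: every projection lies under a projection of the subalgebra whose trace is larger by at most the index. Neither relative entropy nor operator monotonicity is used. An equally short argument shows that the bound is optimal for every inclusion.
\end{abstract}

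\section{Introduction}

In statistical mechanics, entropy is the logarithm of the volume that a state occupies in phase space. An observer with fewer observables locates the state less precisely, and assigns it a higher entropy. If every region can be enclosed in one that this observer can describe, at the cost of a factor $C$ in volume, the entropy should go up by at most $\log C$.

The noncommutative setting for this question is a von Neumann algebra $\A$ with a semifinite trace $\tau$, where Segal \cite{S} defined the entropy of a state with density $\rho$ as $-\tau(\rho\log\rho)$. Motivated in part by the Type II algebras of black hole physics \cite{W}, Longo and Witten \cite[Thm.~5.4]{LW} proved that, on a subalgebra $\B$ of finite index, a finite entropy stays finite and increases by at most the logarithm of the index. Their proof goes through Araki's relative entropy, which is extended to weights by means of spatial derivatives, and an approximation of $\tau$ by bounded functionals. They also showed that the bound is optimal for infinite dimensional factors, by Xu's duality \cite{X} and the Jones tunnel.

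For a finite trace there is a shorter route, which goes back to Pimsner and Popa \cite{PP}; see also \cite{GJL} and \cite[Prop.~3.3]{B}. One dominates $\rho$ by a multiple of its conditional expectation and applies the operator monotonicity of the logarithm. This is immediate if $\rho$ is bounded and invertible. To reach the theorem of \cite{LW} in this way, one must also compare logarithms that are unbounded in both directions, and prove separately, by a Jensen type inequality, that the entropy on $\B$ exists and is not $-\infty$.

Here we turn the volume argument into a proof, with projections as regions and the trace as volume. We write the entropy as the average of $\log V_\A$, where $V_\A$ is a numerical function defined by an infimum over the projections of $\A$. If the index is $C$, then
\[
V_\A\leq V_\B\leq C\,V_\A
\]
pointwise. Monotonicity, finiteness and the bound are all read off from this line. The proof uses the spectral theorem and the definition of the index, and never compares two noncommuting unbounded operators. It is the same for finite and infinite traces, and the state need not be faithful. Optimality is then obtained from a single spectral projection.

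The ingredients have precedents. In finite dimension, $-\log V_\A$ is an instance of the information spectrum divergence of Datta and Leditzky \cite{DL}. Our entropy formula is an elementary relative of Frenkel's integral formula \cite{F}, in the form given by Regula, Lami and Datta \cite{RLD}; see \cite{CFLS} for Frenkel's formula on von Neumann algebras. Estimates like Lemma \ref{cover} are familiar in index theory, and testing optimality on projections with small expectation comes from \cite{PP,GJL}. The point of this note is that the entropy formula and Lemma \ref{cover} together give the whole theorem. All that we need of these ideas is proved below.

\section{Entropy and volume}

Let $\A$ be a von Neumann algebra with a normal, faithful, semifinite trace $\tau$, and let $\f$ be a normal state of $\A$. Denote by $\rho$ the density of $\f$, namely the positive operator affiliated with $\A$ such that $\f=\tau(\rho\,\cdot)$. Then $\mu(E)=\tau(\rho\chi_E(\rho))$ is a probability measure on $(0,\infty)$, and the {\it entropy} of $\f$ is
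\begin{equation}\label{S}
S_\tau(\f)=-\tau(\rho\log\rho)=-\int\log s\,d\mu(s)\,.
\end{equation}
An integral is called {\it well defined} if the positive or the negative part of the integrand is integrable, and {\it finite} if both are. Applied to \eqref{S}, these are the conventions of \cite{LW}.

For $0<u<1$, we define the {\it volume} of $\f$ at level $u$ by
\begin{equation}\label{V}
V_\A(u)=\inf\left\{\frac{\tau(p)}{\f(p)-u}\ :\ p\in\A\ \text{a projection},\ \f(p)>u\right\}.
\end{equation}
This is a nondecreasing function of $u$.

\begin{proposition}\label{formula}
We have $0<V_\A<\infty$ and
\[
S_\tau(\f)=\int_0^1\log V_\A(u)\,du-1\,,
\]
one side being well defined iff the other is.
\end{proposition}

\begin{proof}
Fix $t>0$ and put $f(t)=\tau((\rho-t)_+)\in[0,1]$. Since $\rho=\min(\rho,t)+(\rho-t)_+$, every projection $p\in\A$ satisfies
\[
\f(p)\leq t\,\tau(p)+f(t)\,,
\]
and equality holds for $p=\chi_{(t,\infty)}(\rho)$, whose trace is at most $1/t$. By \eqref{V}, $1/V_\A(u)>t$ iff $\f(p)>t\,\tau(p)+u$ for some $p$, hence iff $u<f(t)$. With $m$ the Lebesgue measure on $(0,1)$, we thus have
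\[
m\{u:1/V_\A(u)>t\}=f(t)=\int\Big(1-\frac ts\Big)_+d\mu(s)=(\mu\times m)\{(s,v):sv>t\}\,.
\]
So $1/V_\A$ has the same distribution as the product $sv$ under $\mu\times m$. In particular $0<V_\A<\infty$ almost everywhere, and then everywhere by monotonicity. Moreover $\log V_\A$ is distributed as $-\log s-\log v$. As $-\log v$ is integrable with integral $1$, the statement follows from \eqref{S}.
\end{proof}

\section{The bound for the entropy increase}

Let $\B\subset\A$ be a von Neumann subalgebra on which $\tau$ is semifinite, and $\e:\A\to\B$ the trace preserving conditional expectation. The {\it index} $[\A:\B]_\e$ is the least constant $C$ such that
\begin{equation}\label{PP}
x\leq C\,\e(x)\quad\text{for all positive }x\in\A\,,
\end{equation}
and is $\infty$ if there is no such constant. This is the definition of Pimsner and Popa, adopted in \cite{LW}. For infinite dimensional factors it gives the Jones--Kosaki index, and for matrix algebras it gives at most the Jones index; see \cite{PP,Ko,L}. Our proofs rely only on \eqref{PP}.

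\begin{lemma}\label{cover}
Suppose that $C=[\A:\B]_\e$ is finite. For every projection $p\in\A$ there is a projection $q\in\B$ with
\[
p\leq q\,,\qquad \tau(q)\leq C\,\tau(p)\,.
\]
\end{lemma}

\begin{proof}
Let $q$ be the support of $b=\e(p)$. As $p\leq Cb$, we have $p\leq q$. Given $\delta>0$, put $a=(b+\delta)^{-1/2}\in\B$. Then $apa\leq C\,aba\leq C$, so $\|pa^2p\|=\|apa\|\leq C$, that is $pa^2p\leq Cp$. Since $\e(apa)=aba$, we get
\[
\tau\big(b(b+\delta)^{-1}\big)=\tau(aba)=\tau(apa)=\tau(pa^2p)\leq C\,\tau(p)\,.
\]
As $\delta\searrow0$, the left hand side increases to $\tau(q)$.
\end{proof}

We write $S_\tau(\f|_\B)$ and $V_\B$ for the entropy and the volume of $\f|_\B$ with respect to $\tau|_\B$.

\begin{theorem}\label{main}
Let $\A$ be a von Neumann algebra with a normal, faithful, semifinite trace $\tau$, let $\B\subset\A$ be a von Neumann subalgebra on which $\tau$ is semifinite, and $\e$ the trace preserving expectation onto $\B$. If $\f$ is a normal state of $\A$ with finite entropy, then $S_\tau(\f|_\B)$ is well defined and
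\[
0\leq S_\tau(\f|_\B)-S_\tau(\f)\leq\log[\A:\B]_\e\,.
\]
In particular, $S_\tau(\f|_\B)$ is finite if the index is finite.
\end{theorem}

\begin{proof}
We have $V_\A\leq V_\B$, because $\B$ has fewer projections. If $C=[\A:\B]_\e$ is finite, replacing $p$ in \eqref{V} by the projection $q$ of Lemma \ref{cover} multiplies the numerator by at most $C$ and does not decrease the denominator, so $V_\B\leq CV_\A$. Thus, whether or not $C$ is finite,
\begin{equation}\label{sandwich}
\log V_\A\leq\log V_\B\leq\log V_\A+\log C\,.
\end{equation}
By Proposition \ref{formula}, $\log V_\A$ is integrable, and the theorem follows on integrating \eqref{sandwich} over $(0,1)$.
\end{proof}

This is \cite[Thm.~5.4]{LW}, together with Segal's monotonicity and without the assumption that $\f$ is faithful. The finiteness assertion there is to be understood for finite index; Section \ref{comments} shows that it can fail otherwise.

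\section{Optimality of the bound}

The next lemma involves no trace, and the index is again defined by \eqref{PP}.

\begin{lemma}\label{small}
Let $\e:\A\to\B$ be a conditional expectation of a von Neumann algebra onto a von Neumann subalgebra. If $0<c<[\A:\B]_\e$, there is a nonzero projection $p\in\A$ with $\e(p)\leq1/c$.
\end{lemma}

\begin{proof}
Choose a positive $x\in\A$ with $x\not\leq c\,\e(x)$. The positive cone is closed, so $x\not\leq c\,(\e(x)+\delta)$ for some $\delta>0$. Put $y=axa$, with $a=(\e(x)+\delta)^{-1/2}\in\B$. Then $y\not\leq c$ and $\e(y)=a\e(x)a\leq1$. Hence $p=\chi_{(c,\infty)}(y)$ is nonzero, and $cp\leq y$ gives $c\,\e(p)\leq1$.
\end{proof}

\begin{proposition}\label{opt}
With $\A,\B,\tau,\e$ as in Theorem \ref{main}, we have
\[
\sup_\f\big\{S_\tau(\f|_\B)-S_\tau(\f)\big\}=\log[\A:\B]_\e\,,
\]
where $\f$ ranges over the normal states of $\A$ with finite entropy.
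\end{proposition}

\begin{proof}
Theorem \ref{main} gives one inequality. For the other, take $c$ and $p$ as in Lemma \ref{small}. By semifiniteness, there is a projection $e\leq p$ with $0<\tau(e)<\infty$. The state $\f$ with density $e/\tau(e)$ has entropy $\log\tau(e)$. Its restriction to $\B$ has density $\e(e)/\tau(e)\leq1/(c\,\tau(e))$, so by \eqref{S}
\[
S_\tau(\f|_\B)\geq\log\big(c\,\tau(e)\big)=S_\tau(\f)+\log c\,.
\]
Now let $c\nearrow[\A:\B]_\e$.
\end{proof}

For infinite dimensional factors with finite index, this is \cite[Cor.~6.3]{LW}. For II$_1$ factors and for finite dimensional algebras, it is contained in \cite[Thm.~3.1]{GJL}.

\section{Further comments}\label{comments}

We first show that the entropy on $\B$ may be $+\infty$ when the index is infinite. Take disjoint sets $X_k$, $k\geq1$, with $n_k+1$ points, where $n_k=2^{2^k}$. Let $\A=\ell^\infty(\bigcup_kX_k)$ with the counting measure, and let $\B$ consist of the functions that are constant on each $X_k$. Put mass $2^{-k}-4^{-k}$ at one point of $X_k$, and spread mass $4^{-k}$ evenly over the others. The resulting faithful state $\f$ has finite entropy, since $\sum_k4^{-k}\log n_k<\infty$, whereas $S_\tau(\f|_\B)\geq\sum_k2^{-k}\log n_k=\infty$.

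The pointwise estimate \eqref{sandwich} contains more than Theorem \ref{main}. The distribution found in the proof of Proposition \ref{formula} gives
\[
\tau(\rho^\alpha)=\alpha\int_0^1V_\A(u)^{1-\alpha}\,du\,,\qquad\alpha>0\,.
\]
So the theorem also holds for each R\'enyi entropy $(1-\alpha)^{-1}\log\tau(\rho^\alpha)$, $\alpha\neq1$.

Finally, let $\e:\A\to\B$ be a normal faithful expectation between arbitrary von Neumann algebras, possibly of Type III. By \eqref{PP} and Lemma \ref{small},
\[
[\A:\B]_\e^{-1}=\inf\big\{\|\e(p)\|:p\in\A\ \text{a nonzero projection}\big\}\,.
\]
This identity was proved in \cite{PP} for II$_1$ factors and in finite dimension; the case of general finite algebras is left open in \cite[Sect.~3]{GJL}. It also yields the relative entropy form of optimality \cite[Prop.~6.2]{LW}, with no factor assumption. Here, and only here, we use two standard properties of Araki's relative entropy of normal states \cite[Chapter 5]{OP}: it does not increase under restriction to a von Neumann subalgebra, and $\f\leq C\psi$ implies $S(\f|\!|\psi)\leq\log C$.

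\begin{proposition}
We have $\sup_\f S(\f|\!|\f\circ\e)=\log[\A:\B]_\e$, where $\f$ ranges over the normal states of $\A$.
\end{proposition}

\begin{proof}
If the index $C$ is finite, then $\f\leq C\,\f\circ\e$, which gives the upper bound as in \cite[Lemma 3.1]{LW}. Conversely, take $c$ and $p$ as in Lemma \ref{small}, and a normal state with $\f(p)=1$. Restricting to the algebra spanned by $p$ and $1-p$, we find $S(\f|\!|\f\circ\e)\geq-\log\f(\e(p))\geq\log c$.
\end{proof}

\end{document}
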